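\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{pro}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\tn}[1]{|||#1|||}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Weakly almost square renormings of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space not containing $\ell_1$ has an equivalent weakly almost square (WASQ) norm if, and only if, it contains a bounded convex set each of whose points is the midpoint of infinitely many uniformly separated chords. With nets in place of sequences, the characterization holds for all Banach spaces. It follows that WASQ spaces are crudely finitely representable in every non-superreflexive space, so they can have type 2. We also show that every space containing $L_1$ has a WASQ norm, and we characterize the complete continuity property by renorming. Finally, we answer two questions of Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca on spaces containing $c_0$.
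\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the slice diameter two property, the diameter two property or the strong diameter two property when, respectively, all slices, all non-empty relatively weakly open subsets or all convex combinations of slices of its unit ball have diameter two. Each of these properties follows from a corresponding almost squareness condition \cite{all,kub}. Following \cite{all}, a Banach space $X$ is
\begin{enumerate}
\item \textit{locally almost square (LASQ)} if each $x\in S_X$ admits a sequence $\{y_n\}$ with $\|y_n\|\to1$ and $\|x\pm y_n\|\to 1$;
\item \textit{weakly almost square (WASQ)} if that sequence can be taken weakly null;
\item \textit{almost square (ASQ)} if the sequence in (1) can be taken common to any finite number of points of $S_X$.
\end{enumerate}
We shall also use the version of (2) with nets, which is considered in \cite{cia}. We say that $X$ is \textit{net-WASQ} if, for every $x\in S_X$, $\eps>0$ and weak neighbourhood $V$ of $0$, there is $y\in V$ with $\|y\|\geq1-\eps$ and $\|x\pm y\|\leq 1+\eps$. This property lies between WASQ and LASQ.

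The third class is well understood up to isomorphism. Abrahamsen, Langemets and Lima \cite{all} showed that ASQ spaces contain $c_0$. Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite[Theorem 2.3]{blr} proved that, conversely, every space containing $c_0$ has an equivalent ASQ norm; see \cite{aht} for dual norms. To our knowledge, there was no corresponding result for the other two classes. Further examples have been found in spaces built on $L_1$ \cite{kub,rr} and in Lipschitz-free spaces, where Kaasik and Veeorg \cite{kv} found a LASQ space which is not WASQ.

Related renorming problems have advanced recently. Hamad \cite{ham} characterizes the separable spaces having an equivalent norm with the Daugavet property. He also reports a preprint which proposes a renorming with the slice diameter two property for every space failing the Radon--Nikod\'ym property (RNP). Such results do not give almost squareness. There is a Daugavet space with the Schur property \cite{kw}, which cannot have a WASQ norm, and there are spaces failing the RNP with no LASQ norm (see Section~\ref{secfinal}).

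Our main purpose is to find the isomorphic content of weak almost squareness. In Section~\ref{secmain} we prove that a Banach space has an equivalent net-WASQ norm exactly when it contains what we call a branching set. For spaces not containing $\ell_1$ this characterizes the existence of a WASQ norm. No separability or complementation is assumed.

In Section~\ref{secL1} we show that an averaged form of almost squareness characterizes the failure of the complete continuity property. We extend to all spaces failing that property the renorming result on symmetric tensor products of \cite[Corollary 3.5]{blr}, and we prove that every space containing $L_1$ has a WASQ norm.

In Section~\ref{secsuper} we prove that a space is superreflexive if, and only if, its ultrapowers contain no isomorphic copy of a WASQ space. In particular there are WASQ spaces of type 2. They are strongly regular and have the diameter two property, which answers \cite[Question 3]{lr}. In that paper the value $2-\eps$ was reached for the diameter.

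In Section~\ref{secextreme} we answer both parts of \cite[Question 4.2]{blr} in their strong form. Every space containing $c_0$ has a LASQ norm whose ball has arbitrarily small relatively weakly open subsets, and a WASQ norm whose ball has arbitrarily small convex combinations of slices. An approximate version of the first statement, for complemented copies of $c_0$, is \cite[Theorem 1.2]{rr}. Section~\ref{secfinal} describes what remains open.

Let us fix some notation. All spaces are real, and $B_X$, $S_X$ and $X^*$ denote the closed unit ball, the unit sphere and the dual of $X$. We write $L_1=L_1[0,1]$, and $\{r_n\}$ for the Rademacher functions, taken right continuous. A \textit{density} is a non-negative function with integral one. A \textit{body} is a bounded, convex and symmetric set $C$ with non-empty interior. Its Minkowski functional $p_C$ is an equivalent norm, and $\{p_C<1\}\subseteq C\subseteq\{p_C\leq1\}$. By convexity, every norm satisfies
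\begin{equation}\label{square}
\|sx+ty\|\leq\max\{\|x+y\|,\|x-y\|\}\qquad(|s|,|t|\leq1).
\end{equation}
Hence the upper estimates in the above definitions pass from $S_X$ to $B_X$. Moreover, in (1)--(3) it is enough to check that $\liminf\|y_n\|\geq1$ and $\limsup\|x\pm y_n\|\leq1$.

\section{A renorming theorem for WASQ Banach spaces}\label{secmain}

The role that $c_0$ plays for ASQ spaces will be played by the following sets.

\begin{definition}
A non-empty, bounded and convex set $K\subseteq X$ is a \textit{branching set} if there is $\delta>0$ such that every $x\in K$ admits a sequence $\{z_k\}$ with $x\pm z_k\in K$ for all $k$ and $\|z_k-z_l\|\geq\delta$ for $k\neq l$.
\end{definition}

The set need not be closed or symmetric, it may have empty interior, and $\delta$ may be very small compared with its diameter. For unit balls, the non-compactness of such sets of chords is the subject of \cite{dkrrz}.

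We need two lemmas. The first one isolates an idea from \cite[Theorem 2.1]{blr}, namely subtracting a limit along an ultrafilter.

\begin{lemma}\label{ext}
Let $Y$ be a subspace of $X$ and let $\{g_n\}$ be a weak-star null sequence in $Y^*$ with $\|g_n\|\leq M$. Then there are extensions $f_n\in X^*$ of $g_n$, with $\|f_n\|\leq 2M$, such that $0$ is a weak-star cluster point of $\{f_n\}$. That is, given $x_1,\dots,x_k\in X$ and $\eps>0$, infinitely many $n$ satisfy $\max_i|f_n(x_i)|<\eps$.
\end{lemma}

\begin{proof}
Take norm preserving extensions $\tilde g_n$, and let $g$ be their weak-star limit along a non-principal ultrafilter. Then $g$ vanishes on $Y$, so $f_n:=\tilde g_n-g$ works.
\end{proof}

\begin{lemma}\label{bio}
Every branching set $K$ contains a separable branching set $K_0$ with the following property. If $Y:=\overline{\spn}\,K_0$, there are a dense sequence $\{x_j\}$ in $K_0$, a partition of $\N$ into infinite sets $N_j$, a bounded sequence $\{y_n\}$ in $Y$ and a bounded weak-star null sequence $\{g_n\}$ in $Y^*$ such that
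\begin{enumerate}
\item[(a)] $x_j\pm y_n\in K_0$ whenever $n\in N_j$;
\item[(b)] $g_n(y_n)=1$ for all $n$, while $g_n(y_m)=0$ and $|g_m(y_n)|\leq 1/n$ for $m<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta$ and, for each point of $K$, a sequence $\{z_k\}$ as in the definition. There is a non-empty countable set $D=\{x_j:j\in\N\}\subseteq K$ which is stable under rational convex combinations and contains, together with each $x$, the corresponding points $x\pm z_k$. Put $K_0:=\conv D$. Then $D$ is dense in $K_0$. Approximating convex coefficients by rational ones, we see that each point of $K_0$ is the midpoint of a point of $D$ and a point of $K_0$. So $K_0$ is a branching set with constant $\delta/2$.

Fix any partition $\{N_j\}$ of $\N$ into infinite sets, and finite-dimensional subspaces $E_1\subseteq E_2\subseteq\cdots$ with dense union in $Y$. Assume that $y_m,g_m$ have been chosen for $m<n$, and let $j$ be such that $n\in N_j$. Put $E:=E_n+\spn\{y_m:m<n\}$ and take a finite set $F\subseteq B_{Y^*}$ with $\|e\|\leq2\max_{f\in F}|f(e)|$ for $e\in E$. The sequence $\{z_k\}$ associated to $x_j$ is bounded. Hence there are $k\neq l$ such that $y_n:=(z_k-z_l)/2$ satisfies
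$$|g_m(y_n)|\leq 1/n\quad(m<n),\qquad |f(y_n)|\leq\delta/16\quad(f\in F).$$
Then (a) holds by convexity, and $\|y_n\|\geq\delta/2$.

Let $e\in E$. If $\|e\|\leq3\delta/8$ then $\|y_n-e\|\geq\delta/8$. Otherwise, evaluating a suitable $f\in F$ gives $\|y_n-e\|\geq3\delta/16-\delta/16=\delta/8$. By the Hahn--Banach theorem there is $g_n\in Y^*$ vanishing on $E$ with $g_n(y_n)=1$ and $\|g_n\|\leq8/\delta$. This completes the induction. Since $g_n$ vanishes on $E_n$, the sequence $\{g_n\}$ is weak-star null.
\end{proof}

To pass from nets to sequences we shall use the following theorem \cite[Theorem 3]{ros} (see also \cite{bft}): \textit{if a separable Banach space does not contain $\ell_1$, then every point in the weak closure of a bounded set is the weak limit of a sequence in that set.} We can now prove our main result.

\begin{theorem}\label{main}
For a Banach space $X$ the following are equivalent:
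\begin{enumerate}
\item $X$ has an equivalent net-WASQ norm.
\item $X$ contains a branching set.
\end{enumerate}
If some branching set lies in a closed subspace of $X$ not containing $\ell_1$, then $X$ has an equivalent WASQ norm. In particular, a Banach space not containing $\ell_1$ has an equivalent WASQ norm if, and only if, it contains a branching set.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). We check that the open unit ball of a net-WASQ norm is a branching set. Let $\|x\|<1$ and $0<\eps<\min\{1/4,1-\|x\|\}$. Choose inductively $z_n\in X$ and $z_n^*\in S_{X^*}$ with
$$\|x\pm z_n\|\leq1+\eps,\qquad z_n^*(z_n)\geq3/4,\qquad |z_m^*(z_n)|\leq1/4\quad(m<n).$$
Then $\|x\pm z_n/2\|\leq(\|x\|+1+\eps)/2<1$, and $\|z_n/2-z_m/2\|\geq1/4$ for $m\neq n$.

(2)$\Rightarrow$(1). Take the objects given by Lemma~\ref{bio}. Apply Lemma~\ref{ext} separately to each sequence $\{g_n\}_{n\in N_j}$. We obtain a bounded sequence of extensions $\{f_n\}\subseteq X^*$ such that $0$ is a weak-star cluster point of $\{f_n\}_{n\in N_j}$ for every $j$. Consider the body $C:=B_X+2(K_0-K_0)$ and the equivalent norm
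\begin{equation}\label{norm}
\tn{x}:=\max\Big\{p_C(x),\ \sup_n|f_n(x)|\Big\}.
\end{equation}
The first term provides chords through every point, and the second one makes them as long as possible.

Fix $x$ with $\tn x=1$, $0<\eps<1$ and a weak neighbourhood $V$ of $0$. The point $(1-\eps/2)x$ belongs to $C$, and $\{x_j\}$ is dense in $K_0$. So we can find $w\in B_X$, $v\in K_0$ and $j\in\N$ such that
$$x':=w+2(x_j-v)\quad\text{satisfies}\quad\tn{x'}\leq1\ \text{ and }\ \tn{x-x'}\leq\eps.$$
The set $\{n\in N_j: n\geq1/\eps,\ |f_n(x')|\leq\eps\}$ is infinite. As $\{y_n\}$ is bounded, this set contains two indices $m<n$ with $y:=y_n-y_m\in V$.

By (a) and convexity, $x_j\pm y/2\in K_0$. Hence $x'\pm y\in C$. By (b) we have $|f_i(y_l)|\leq1/l$ whenever $i\neq l$. Therefore
\begin{align*}
|f_i(x')|&\leq1\quad\text{and}\quad|f_i(y)|\leq2\eps&&\text{if }i\notin\{m,n\},\\
|f_i(x')|&\leq\eps\quad\text{and}\quad|f_i(y)|\leq1+\eps&&\text{if }i\in\{m,n\}.
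\end{align*}
It follows that $\tn{x'\pm y}\leq1+2\eps$. Since $f_n(y)=1$, we have obtained
\begin{equation}\label{goal}
y\in Y\cap V,\qquad\tn y\geq1,\qquad\tn{x\pm y}\leq1+3\eps.
\end{equation}
So the new norm is net-WASQ.

Finally, assume that the branching set lies in a closed subspace not containing $\ell_1$. Then the separable space $Y\oplus\mathbb R$ does not contain $\ell_1$. Given $\tn x=1$, \eqref{goal} says that $(0,0)$ is in the weak closure of the bounded set
$$\{(y,t)\in Y\times[0,1]:\tn y\geq1,\ \tn{x\pm y}\leq1+t\}.$$
Hence this set contains a weakly null sequence, and the new norm is WASQ.
\end{proof}

An isomorphic embedding maps branching sets to branching sets. This gives the following analogue of \cite[Theorem 2.3]{blr}.

\begin{corollary}\label{hered}
Let $X$ contain an isomorphic copy of a net-WASQ space $Y$. Then $X$ has an equivalent net-WASQ norm, and so an equivalent LASQ norm. If $Y$ does not contain $\ell_1$, then $X$ has an equivalent WASQ norm.
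\end{corollary}

\section{Operators from $L_1$ and symmetric tensor products}\label{secL1}

An operator is \textit{Dunford--Pettis} if it maps weakly null sequences to norm null ones. A space $X$ has the \textit{complete continuity property (CCP)} if every operator from $L_1$ to $X$ is Dunford--Pettis. This is a classical weakening of the RNP (see \cite{gir}), and both $c_0$ and $L_1$ fail it. We shall see that its failure corresponds to the following property, which lies between ASQ and LASQ.

\begin{definition}
A Banach space $X$ is \textit{almost square in mean} if, for all $x_1,\dots,x_k\in S_X$ and $\eps>0$, there are $y_1,\dots,y_k\in X$ with $\|x_i\pm y_i\|\leq1+\eps$ for every $i$ and $\|\frac1k\sum_{i=1}^ky_i\|\geq1-\eps$.
\end{definition}

We begin by selecting the functionals to be used in \eqref{norm}.

\begin{lemma}\label{dp}
Let $T:L_1\to X$ be an operator which is not Dunford--Pettis. Then there are $a>0$, a set $A\subseteq[0,1]$ of positive measure and a bounded sequence $\{f_n\}\subseteq X^*$, having $0$ as a weak-star cluster point, with the following properties. The functions $h_n:=T^*f_n$ form a weak-star null sequence in $B_{L_\infty}$, and every density $v$ supported in $A$ satisfies
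$$\lim_n\int vh_n^2>a\qquad\text{and}\qquad\lim_n\,\sup_{m\neq n}\Big|\int vh_mh_n\Big|=0.$$
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $T(L_1)$. There are a weakly null sequence $\{u_n\}$ in $L_1$ and $y_n^*\in B_{Y^*}$ with $\inf_ny_n^*(Tu_n)>0$. As $Y$ is separable, we may assume that $\{y_n^*\}$ has a weak-star limit $y^*$. Put $g_n:=(y_n^*-y^*)/(2\|T\|)$ and $h_n:=g_n\circ T\in B_{L_\infty}$. Both sequences are weak-star null, and $\liminf\int u_nh_n>0$.

Passing to a subsequence, $\{h_n^2\}$ converges weak-star to some $\rho\geq0$. If $\rho=0$ then $h_n\to0$ in measure, and the uniform integrability of $\{u_n\}$ gives $\int u_nh_n\to0$, which is false. So $A:=\{\rho>a\}$ has positive measure for some $a>0$. This gives the first limit.

Let $\{v_i\}$ be dense in $L_1$. Since $\{h_n\}$ is weak-star null, a further subsequence satisfies $|\int v_ih_mh_n|\leq1/n$ whenever $m<n$ and $i\leq n$. Then $\sup_{m\neq n}|\int v_ih_mh_n|\leq1/n$ for $n\geq i$, and the second limit follows by density. Finally, extend the remaining $g_n$ by Lemma~\ref{ext}.
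\end{proof}

\begin{lemma}\label{moves}
In the situation of Lemma~\ref{dp}, let $W\subseteq X$ be a body, put $C:=W+a^{-1}T(B_{L_1(A)})$ and define $\tn\cdot$ by \eqref{norm}. Let $x\in C$ with $\tn x\leq1$. Then there are a weakly null sequence $\{u_n\}$ in $L_1$ and numbers $\eps_n\to0$ such that, for all large $n$, the vectors $y_n:=Tu_n$ satisfy
$$f_n(y_n)=1,\qquad\sup_{m\neq n}|f_m(y_n)|\leq\eps_n,\qquad\tn{x\pm y_n}\leq1+|f_n(x)|+\eps_n.$$
\end{lemma}

\begin{proof}
Write $x=w+a^{-1}Tu$ with $w\in W$ and $u\in B_{L_1(A)}$. Choose a density $v\geq|u|$ supported in $A$. For large $n$ we have $\theta_n:=\int vh_n^2>a$, and we put $u_n:=vh_n/\theta_n$. This sequence is weakly null, and $f_m(y_n)=\theta_n^{-1}\int vh_mh_n$. So the first two assertions follow from Lemma~\ref{dp}.

As $|h_n|\leq1$, we have $\big|u\pm|u|h_n\big|=|u|\pm uh_n$. Hence
$$\|u\pm vh_n\|_1\leq\int(|u|\pm uh_n)+\int(v-|u|)\leq1+\Big|\int uh_n\Big|.$$
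Since $a/\theta_n\leq1$, the same bound holds for $\|u\pm au_n\|_1$ by \eqref{square}. Thus $p_C(x\pm y_n)\leq1+|\int uh_n|$, which tends to $1$. Together with the first two assertions, this gives the third one after enlarging $\eps_n$.
\end{proof}

\begin{theorem}\label{ccp}
A Banach space $X$ fails the CCP if, and only if, it has an equivalent norm which is almost square in mean. This norm can be taken to be net-WASQ as well.
\end{theorem}

\begin{proof}
Assume that $X$ fails the CCP, and consider the norm of Lemma~\ref{moves} with $W=B_X$. Let $x_1,\dots,x_k$ be in the new unit sphere and $0<\eps<1$. Each $(1-\eps)x_i$ belongs to $C$, so the lemma provides a weakly null sequence $\{y_{i,n}\}_n$ for it. There are arbitrarily large $n$ with $\max_i|f_n(x_i)|<\eps$. If such an $n$ is large enough, then
$$\tn{x_i\pm y_{i,n}}\leq1+3\eps\qquad\text{and}\qquad f_n\Big(\frac1k\sum_{i=1}^ky_{i,n}\Big)=1.$$
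As $|f_n|\leq\tn\cdot$, the norm is almost square in mean. The case $k=1$ shows that it is net-WASQ.

For the converse we build a Rademacher tree in the sense of \cite{gir}. Assume that $X$ is almost square in mean and put $M_0:=0$. Suppose that $M_{n-1}:[0,1)\to X$ is constant on the dyadic intervals of length $2^{1-n}$ and takes values in the open unit ball. Apply the definition to its $2^{n-1}$ values, with a small $\eps$, and divide the resulting vectors by $2$. We get a function $d_n$, constant on the same intervals, with $\|M_{n-1}\pm d_n\|<1$ everywhere and $\|\int d_n\|\geq1/4$. Put $M_n:=M_{n-1}+r_nd_n$.

Then $\{M_n\}$ is a uniformly bounded martingale, so $Tu:=\lim_n\int uM_n$ defines an operator from $L_1$ to $X$. Since $Tr_n=\int d_n$, it is not Dunford--Pettis.
\end{proof}

The same norm behaves well under tensor powers. The unit ball of the symmetric projective tensor product $\widehat\otimes_{\pi,s,N}X$ is the closed convex hull of $\{\pm x^N:\|x\|<1\}$, where $x^N=x\otimes\cdots\otimes x$. Its dual is the space of continuous $N$-homogeneous polynomials on $X$. The next result was obtained in \cite[Corollary 3.5]{blr} for spaces containing $c_0$. The polynomial that ends the proof is the one used in \cite[Theorem 3.3]{blr}, and the Dunford--Pettis property is used as there and in \cite{llr}.

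\begin{corollary}\label{tensor}
If $X$ fails the CCP, then it has an equivalent norm for which $\widehat\otimes_{\pi,s,N}X$ has the strong diameter two property for every $N\in\N$.
\end{corollary}

\begin{proof}
Consider again the norm of Lemma~\ref{moves} with $W=B_X$. Since $L_1$ has the Dunford--Pettis property, continuous scalar polynomials on $L_1$ are weakly sequentially continuous \cite{rya}. Applying this to $u\mapsto P(x+Tu)$, we see that the vectors of Lemma~\ref{moves} satisfy $P(x\pm y_n)\to P(x)$ for every continuous polynomial $P$ on $X$.

Let $\sum_{i=1}^k\lambda_iS_i$ be a convex combination of slices of the unit ball of the tensor product, where $S_i$ is given by the inequality $P_i>\alpha_i$. Choose signs $\sigma_i$ and points $x_i$ with $\tn{x_i}<1$ and $\sigma_iP_i(x_i)>\alpha_i$. Let $0<t<1$ be so close to $1$ that $t^{2N}\sigma_iP_i(x_i)>\alpha_i$ for all $i$.

Apply Lemma~\ref{moves} to each $x_i$, and choose a large $n$ for which all the $|f_n(x_i)|$ are small. The points $x_i':=t(x_i+y_{i,n})$ then satisfy
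$$\tn{x_i'}<1,\qquad f_n(x_i')>t^2,\qquad t^N\sigma_iP_i(x_i')>\alpha_i.$$
Now apply the lemma to each $x_i'$, obtaining sequences $\{y'_{i,m}\}_m$. Choose a large $m>n$ for which all the $|f_m(x_i')|$ are small. The points $x_i^\pm:=t(x_i'\pm\sigma_iy'_{i,m})$ satisfy
$$\tn{x_i^\pm}<1,\quad f_n(x_i^\pm)>t^3,\quad\pm\sigma_if_m(x_i^\pm)>t^3,\quad\sigma_iP_i(x_i^\pm)>\alpha_i.$$
So $z^\pm:=\sum_i\lambda_i\sigma_i(x_i^\pm)^N$ belong to $\sum_i\lambda_iS_i$. The polynomial $f_n^{N-1}f_m$ has norm at most one, and its value at $z^+-z^-$ exceeds $2t^{3N}$. Letting $t\to1$ finishes the proof.
\end{proof}

Lemma~\ref{moves} gives a sequence at each point of $C$ in the new ball, but it says nothing about the rest of the closure of $C$. When $T$ is an embedding, we can choose $W$ so that $C$ is closed. We do so by means of convergence in measure, in the spirit of Bukhvalov and Lozanovski\u{\i} \cite{bl}.

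\begin{theorem}\label{L1}
Every Banach space containing an isomorphic copy of $L_1$ has an equivalent WASQ norm.
\end{theorem}

\begin{proof}
Let $T:L_1\to X$ be an operator with $\|Tu\|\geq\|u\|_1$ for all $u$. It is not Dunford--Pettis, so we may take $a$, $A$ and $\{f_n\}$ as in Lemma~\ref{dp}. Let $W$ be the set of those $x\in X$ for which there is a sequence $\{u_n\}\subseteq L_1$ such that
$$u_n\to0\ \text{ in measure}\qquad\text{and}\qquad\limsup_n\|x+Tu_n\|\leq1.$$
This set is convex and symmetric, and it contains $B_X$. To see that it is bounded, take $x$ and $\{u_n\}$ as above. We may assume that $\|x+Tu_n\|\leq2$ for all $n$, so $\|u_1-u_n\|_1\leq4$. Fatou's lemma gives $\|u_1\|_1\leq4$, whence $\|x\|\leq2+4\|T\|$. So $W$ is a body.

We claim that $C:=W+a^{-1}T(B_{L_1(A)})$ is closed. Let $x=\lim_j(w_j+Tv_j)$, with $w_j\in W$ and $v_j\in a^{-1}B_{L_1(A)}$. By Koml\'os' theorem \cite{kom}, every bounded sequence in $L_1$ has a subsequence whose Ces\`aro means converge almost everywhere. Passing to such means in both sequences, we may assume that $v_j\to v$ almost everywhere. Then $v\in a^{-1}B_{L_1(A)}$ by Fatou's lemma. Choose $u_j\in L_1$ with $\int\min\{|u_j|,1\}\leq1/j$ and $\|w_j+Tu_j\|\leq1+1/j$. Then $v-v_j+u_j\to0$ in measure, and
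$$(x-Tv)+T(v-v_j+u_j)=(x-w_j-Tv_j)+(w_j+Tu_j).$$
Hence $x-Tv\in W$, which proves the claim.

Consequently Lemma~\ref{moves} applies to every $x$ with $\tn x=1$. Along a subsequence on which $f_n(x)\to0$, it gives a weakly null sequence with $\tn{y_n}\geq1$ and $\limsup\tn{x\pm y_n}\leq1$.
\end{proof}

LASQ spaces have the slice diameter two property, so they fail the RNP. On the other hand, a Lipschitz-free space failing the RNP contains $L_1$ \cite[Theorem C]{agpp}. So the difference between LASQ and WASQ found in \cite{kv} disappears after renorming.

\begin{corollary}
For a Lipschitz-free space, having an equivalent WASQ norm, having an equivalent LASQ norm and failing the RNP are equivalent conditions.
\end{corollary}

\section{WASQ Banach spaces and superreflexivity}\label{secsuper}

In view of Theorem~\ref{main}, we now look for branching sets in spaces which are far from $c_0$ and $L_1$. Let us say that a non-empty, bounded and convex set $K$ has \textit{long chords} if there is $\delta>0$ such that each $x\in K$ admits $y$ with $x\pm y\in K$ and $\|y\|\geq\delta$. As in the first part of the proof of Theorem~\ref{main}, the open unit ball of a LASQ space has long chords.

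\begin{proposition}\label{bochner}
Let $1\leq p<\infty$. If $X$ contains a set with long chords, then $L_p([0,1],X)$ contains a branching set. Consequently, for every Banach space $X$, the space $L_p([0,1],X)$ has an equivalent LASQ norm if, and only if, it has an equivalent net-WASQ norm.
\end{proposition}

\begin{proof}
Let $K\subseteq X$ have long chords with constant $\delta$. The dyadic step functions with values in $K$ form a bounded convex set. For such a function $\varphi$ there is a dyadic step function $\psi$ with $\varphi(s)\pm\psi(s)\in K$ and $\|\psi(s)\|\geq\delta$ for all $s$. Then $\varphi\pm r_n\psi$ take values in $K$, and $\|r_n\psi-r_m\psi\|_p\geq\delta\|r_n-r_m\|_1=\delta$ for $m\neq n$.

For the consequence, apply this to $Z:=L_p([0,1],X)$, which is isometric to $L_p([0,1],Z)$, and use Theorem~\ref{main}.
\end{proof}

\begin{corollary}
There is a WASQ space with separable dual which does not contain $c_0$.
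\end{corollary}

\begin{proof}
Index the basis of the James tree space $JT$ by the dyadic intervals $I\subseteq[0,1)$. Its norm is the supremum of $(\sum_i(\sum_{I\in S_i}x(I))^2)^{1/2}$ over all families of disjoint segments $S_i$. The space $JT$ does not contain $\ell_1$, and it is the dual of the closed span $JT_*$ of the coordinate functionals $e_I^*$ \cite{ls}. Hence $JT_*$ does not contain $c_0$, and neither does $Z:=L_2([0,1],JT_*)$ by \cite{kwa}. Moreover, $Z^*=L_2([0,1],JT)$ is separable. By Theorem~\ref{main} and Proposition~\ref{bochner}, it is enough to find a set with long chords in $JT_*$.

For $u\in L_\infty$ put $Tu:=\sum_{k\geq0}\sum_{|I|=2^{-k}}(\int_Iu)e_I^*$. The $k$-th term has norm at most $2^{-k/2}\|u\|_\infty$, so $Tu\in JT_*$. For finitely supported $x$ we have $\langle Tu,x\rangle=\int u(t)\sum_{I\ni t}x(I)\,dt$, so $\|Tu\|\leq\|u\|_1$. Let $K$ be the image under $T$ of the set of bounded densities.

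Given a bounded density $u$, passing repeatedly to the heavier half of an interval we find a dyadic $I$ with $m:=\int_Iu\in[\frac14,\frac12]$. Put $v:=u\chi_I-\frac m{1-m}u\chi_{[0,1)\setminus I}$. Then $u\pm v$ are bounded densities and $\|Tv\|\geq\int_Iv\geq1/4$. So $K$ has long chords.
\end{proof}

A similar construction can be carried out over any non-superreflexive space. We need the following theorem of Brunel and Sucheston \cite{bs}, in the form given in \cite[Lemma 2.2 and Theorem 2.3]{or}. If $X$ is not reflexive, then some space $E$ finitely representable in $X$ has an \textit{equal-signs-additive} basis $\{e_i\}$. For such a basis, the norm $\|(a_1,\dots,a_m)\|:=\|\sum a_ie_i\|$ of a finite list has these properties:
\begin{itemize}
\item it does not change when zeros are inserted;
\item it does not increase when two consecutive entries are replaced by their sum, and it does not change if their product is non-negative.
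\end{itemize}
The way in which we spread Rademacher signs over many blocks below is adapted from the embedding of diamond graphs by Ostrovskii and Randrianantoanina \cite[Section 3.1]{or}.

\begin{theorem}\label{super}
Let $X$ be a Banach space and $\mathcal U$ a non-principal ultrafilter on $\N$. The following are equivalent:
\begin{enumerate}
\item $X$ is not superreflexive.
\item Some separable space having an equivalent WASQ norm is finitely representable in $X$.
\item The ultrapower $X_{\mathcal U}$ has an equivalent LASQ norm.
\end{enumerate}
\end{theorem}

\begin{proof}
A separable space finitely representable in $X$ embeds into $X_{\mathcal U}$, so (2) implies (3) by Corollary~\ref{hered}. If $X$ is superreflexive then $X_{\mathcal U}$ is reflexive and has the RNP, so (3) implies (1).

Assume (1). If $\ell_1$ is finitely representable in $X$, then so is $L_1$, and (2) holds. Otherwise, by James' distortion theorem, no space finitely representable in $X$ contains $\ell_1$. By Lemma~\ref{bio} and Theorem~\ref{main}, it is then enough to find a branching set in some space finitely representable in $X$.

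Applying the Brunel--Sucheston theorem to a non-reflexive space finitely representable in $X$, we get a space $E$ as above which is finitely representable in $X$. Let $G$ be the space of right continuous step functions on $[0,\infty)$ with bounded support. For $u\in G$ put
$$\|u\|_G:=\Big\|\Big(\int_{I_1}u,\dots,\int_{I_m}u\Big)\Big\|,$$
where $I_1<\dots<I_m$ are consecutive bounded intervals, outside which $u$ vanishes, and on each of which $u$ does not change sign. Common refinements show that this number does not depend on the intervals. They also show that the right-hand side is at most $\|u\|_G$ if the sign condition is dropped. Every finite-dimensional subspace of $G$ is isometric to a subspace of $E$. Hence the ultrapower $Z$ of the completion of $G$ is finitely representable in $X$.

Let $K_1$ be the convex set of the functions $u=v-\chi_{[1,2)}$, where $v\in G$ is a density vanishing outside $[0,1)$. For each such $u$ fix $t\in(0,1)$ with $\int_0^tv=1/2$, and put $\tilde u:=v\chi_{[0,t)}-v\chi_{[t,1)}$. Then $u\pm\tilde u\in K_1$.

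Let $\Phi$ be the convex set of dyadic step functions $\varphi:[0,1)\to K_1$. Let $\lambda_k$ be the norm of the list $(1,-1,\dots,1,-1)$ with $2^k$ pairs. The triangle inequality gives $\lambda_k\leq4\lambda_{k-2}$. Define linear maps $T_k:\spn\Phi\to G$ by placing $2^k$ values of $\varphi$ side by side:
$$(T_k\varphi)(s):=\frac1{\lambda_k}\sum_{i=0}^{2^k-1}\varphi(i2^{-k})(s-2i),$$
where functions are extended by zero to negative arguments. For $\varphi\in\Phi$ we have $\|T_k\varphi\|_G=1$. So $T\varphi:=(T_k\varphi)_{\mathcal U}$ defines a linear map from $\spn\Phi$ to $Z$, and $K:=T(\Phi)$ is bounded and convex.

Given $\varphi\in\Phi$, put $\psi(s):=\widetilde{\varphi(s)}$. Then $\varphi\pm r_n\psi\in\Phi$ for every $n$. Let $m\neq n$ and $k\geq\max\{m,n\}$. The function $r_n-r_m$ takes the value $2$ at exactly $2^{k-2}$ of the points $i2^{-k}$. For these $i$, cut the block $[2i,2i+2)$ at $2i+t$, where $t$ is the point fixed for $\varphi(i2^{-k})$. Leave the other blocks uncut. The integrals of $\lambda_kT_k((r_n-r_m)\psi)$ over the resulting intervals form a list made of zeros and $2^{k-2}$ pairs $(1,-1)$. Therefore
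$$\|T_k(r_n\psi)-T_k(r_m\psi)\|_G\geq\lambda_{k-2}/\lambda_k\geq1/4.$$
Thus $\|T(r_n\psi)-T(r_m\psi)\|\geq1/4$, and $K$ is a branching set.
\end{proof}

A space is \textit{strongly regular} if each of its non-empty, closed, bounded and convex subsets has convex combinations of slices of arbitrarily small diameter. L\'opez-P\'erez and Rueda Zoca \cite[Question 3]{lr} asked for a strongly regular space in which all non-empty relatively weakly open subsets of the unit ball have radius one. Since WASQ spaces have the diameter two property, the next result gives more.

\begin{corollary}\label{type}
For every $q>2$ there is a separable WASQ space of type $2$ and cotype $q$. Such a space and its bidual are strongly regular.
\end{corollary}

\begin{proof}
There are non-reflexive spaces of type 2 and cotype $q$ \cite{px}; the first examples of type 2 are due to James \cite{jam}. Type and cotype are preserved by finite representability and by isomorphisms, so Theorem~\ref{super} gives the desired space $Z$. Non-trivial type passes to the dual, so $Z^*$ does not contain $\ell_1$. The dual of a space not containing $\ell_1$ is strongly regular \cite[Chapter VI]{ggms}. Hence so are $Z^{**}$ and its subspace $Z$.
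\end{proof}

\section{Extreme differences between almost square norms}\label{secextreme}

In \cite{blr1,blr2} the three diameter two properties are separated, in an extreme way, in every space containing $c_0$. We now do the same for almost squareness, as proposed in \cite[Question 4.2]{blr}. As in those papers and in \cite{aor}, the small sets arise because averages of many disjointly supported vectors of $c_0$ are small. After a preliminary renorming, we may assume in both proofs that $X$ contains $c_0$ isometrically.

\begin{theorem}\label{lasq}
Every Banach space $X$ containing $c_0$ has an equivalent LASQ norm whose unit ball has non-empty relatively weakly open subsets of arbitrarily small diameter. In particular, this norm fails the diameter two property and is not WASQ.
\end{theorem}

\begin{proof}
Let $Q$ be the set of positive non-integer rationals and $\Gamma:=Q\times\N$. Label the basis of $c_0$ as $\{d_k:k\geq0\}\cup\{e_\gamma:\gamma\in\Gamma\}$. By Lemma~\ref{ext}, the coordinate functionals have extensions $d_k^*,e_\gamma^*\in2B_{X^*}$ such that $0$ is a weak-star cluster point of $\{d_k^*\}_k$ and of $\{e_{t,n}^*\}_n$ for each $t\in Q$.

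Put $s_k:=d_0+\dots+d_k$ and $g_k:=2d_k^*-d_0^*$. Define $g_t$ for real $t\geq0$ by linear interpolation between consecutive integers. Then $|g_t(s_k)|\leq1$ for all $t$, and
\begin{equation}\label{cut}
g_t(s_k)=1\quad(t\leq k),\qquad g_t(s_k)=-1\quad(t\geq k+1).
\end{equation}
For $\gamma=(t,n)$ put $f_\gamma:=g_t+e_\gamma^*$. Then $\|f_\gamma\|\leq8$ and $f_\gamma(e_\beta)=\delta_{\gamma\beta}$. For $x\in X$, the continuous function $t\mapsto g_t(x)$ starts at $d_0^*(x)$ and comes arbitrarily close to $-d_0^*(x)$. So $\inf_{t\in Q}|g_t(x)|=0$, and therefore
\begin{equation}\label{zero}
\inf_{\gamma\in\Gamma}|f_\gamma(x)|=0\qquad(x\in X).
\end{equation}

Let $E:=\spn\{e_\gamma:\gamma\in\Gamma\}$, $E_k:=\spn\{e_{t,n}:k<t<k+1,\ n\in\N\}$ and $H:=\{x:|f_\gamma(x)|\leq1\text{ for all }\gamma\}$. Define
$$A:=(\tfrac18B_X+E)\cap H,\qquad A_k:=(s_k+E_k)\cap H,$$
$$C:=\conv\Big(A\cup\bigcup_{k\geq0}(A_k\cup-A_k)\Big).$$
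The set $H$ contains $\frac18B_X$ and every $s_k$. If $w,w+c\in H$ and $c\in E$, then $\|c\|=\sup_\gamma|f_\gamma(c)|\leq2$. So $\frac18B_X\subseteq C\subseteq3B_X\cap H$. Thus $\tn\cdot:=p_C$ is an equivalent norm, with $|f_\gamma|\leq\tn\cdot\leq8\|\cdot\|$.

Let us prove that it is LASQ. Fix $\gamma=(t,n)$ and consider the convex sets $F^\pm:=\{x\in C:f_\gamma(x)=\pm1\}$, which contain $\pm e_\gamma$. We claim that $C=\conv(F^+\cup F^-)$. If $t\notin(k,k+1)$, then $A_k$ lies in $F^+$ or in $F^-$ by \eqref{cut}. Now let $x$ belong to $A$, or to $A_k$ with $k<t<k+1$. The two points $x+(\pm1-f_\gamma(x))e_\gamma$ belong to that same set, hence to $F^\pm$, and $x$ lies between them. The claim follows by symmetry.

Given $x\in C$, we can therefore write $x=\alpha u+(1-\alpha)v$ with $u\in F^+$, $v\in F^-$ and $2\alpha-1=f_\gamma(x)$. The vector $y:=(u-v)/2$ satisfies $\tn y=1$ and
$$x+y=u+f_\gamma(x)y,\qquad x-y=v+f_\gamma(x)y.$$
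So $\tn{x\pm y}\leq1+|f_\gamma(x)|$. By \eqref{zero} and the density of $C$ in the new ball, the norm is LASQ.

To find small open sets, put $\phi_k:=d_k^*-d_{k+1}^*$. Then $\phi_k=\delta_{jk}$ on $A_j$ and $|\phi_k|\leq1/2$ on $A$, so $|\phi_k|\leq1$ on $C$. Given $N\in\N$, let $\eta:=N^{-3}$ and
$$U:=\{x:\tn x\leq1,\ |\phi_k(x)-1/N|<\eta\text{ for }0\leq k<N\}.$$
This set contains $z:=\frac1N\sum_{k<N}s_k$. The functional $\phi:=\sum_{k<N}\phi_k=d_0^*-d_N^*$ equals $1$ on $A_0,\dots,A_{N-1}$ and is at most $1/2$ on the other sets generating $C$. So each $x\in U\cap C$ is a convex combination
$$x=\sum_{k<N}\alpha_k(s_k+c_k)+\beta b,$$
with $s_k+c_k\in A_k$, $b\in C$ and $\phi(b)\leq1/2$. From $1-N\eta<\phi(x)\leq1-\beta/2$ we get $\beta<2N\eta$. Since $\phi_k(x)=\alpha_k+\beta\phi_k(b)$, it follows that $|\alpha_k-1/N|\leq3N\eta$. The vectors $c_k$ are disjointly supported, so $\|\sum_{k<N}c_k\|\leq2$. Consequently
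$$\tn{x-z}\leq\sum_{k<N}\Big|\alpha_k-\frac1N\Big|+\frac8N\Big\|\sum_{k<N}c_k\Big\|+\beta\leq\frac{21}N.$$
As $U\cap C$ is dense in $U$, the diameter of $U$ is at most $42/N$.
\end{proof}

\begin{theorem}\label{wasq}
Every Banach space $X$ containing $c_0$ has an equivalent WASQ norm whose unit ball has convex combinations of slices of arbitrarily small diameter. In particular, this norm is not ASQ.
\end{theorem}

\begin{proof}
Identify the span of two basis vectors of $c_0$ with the Euclidean plane, with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$, so that $\|a\|\leq|a|$. Let $D$ be a countable dense subset of the unit circle. Label the other basis vectors as $\{e_\gamma:\gamma\in D\times\N\}$ and let $E$ be their linear span. Let $\pi$ be a bounded projection of $X$ onto the plane which vanishes on $E$. By Lemma~\ref{ext}, the coordinate functionals have extensions $e_\gamma^*\in2B_{X^*}$ such that $0$ is a weak-star cluster point of $\{e_{z,n}^*\}_n$ for each $z\in D$.

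For $z\in D$ and $|a|<1$ put
$$\mu_z(a):=\frac{1-|a|^2}{1-\langle a,z\rangle^2}\in(0,1].$$
If $(s,t)$ are the coordinates of $a$ in an orthonormal basis starting with $z$, then $\mu_z(a)=1-\frac12\big(\frac{t^2}{1-s}+\frac{t^2}{1+s}\big)$. So $\mu_z$ is even and concave, and $\sup_{z\in D}\mu_z(a)=1$ for each $a$. Let $C$ be the set of all sums $a+w+c$, where $a$ is in the plane, $w\in\ker\pi$, $c\in E$ and
$$|a|<1,\qquad\|w\|\leq1-|a|,\qquad|e_{z,n}^*(c)|\leq\mu_z(a)\ \text{ for all }(z,n).$$
Then $C$ is a body. Put $\tn x:=\max\{p_C(x),\sup_\gamma|e_\gamma^*(x)|\}$. Note that $\tn{e_\gamma}=1$, that $|\pi x|\leq\tn x$, and that $\tn a=|a|$ on the plane.

Let $\tn x<1$ and $0<\eps<1$, and write $x=a+w+c$ as above. Choose $z\in D$ with $\mu_z(a)\geq1-\eps$. Infinitely many $n$ satisfy $e_{z,n}^*(c)=0$ and $|e_{z,n}^*(x)|\leq\eps$. For these $n$ we have $x\pm(1-\eps)e_{z,n}\in C$, and then $\tn{x\pm(1-\eps)e_{z,n}}\leq1$. By approximation, each $x$ in the new unit sphere admits distinct indices $\gamma_k$ with $\limsup_k\tn{x\pm e_{\gamma_k}}\leq1$. Since $\{e_{\gamma_k}\}$ is weakly null, the norm is WASQ.

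Now fix pairwise non-parallel unit vectors $a_1,\dots,a_N$ in the plane. By compactness there is $\kappa>0$ such that, for every unit vector $z$, the inequality $1-\langle a_i,z\rangle^2\geq2\kappa$ fails for at most one $i$. Take $\eta>0$ with $2\sqrt{2\eta}\leq\kappa$ and consider the slices
$$S_i:=\{x:\tn x\leq1,\ \langle\pi x,a_i\rangle>1-\eta\}.$$
Let $x_i\in S_i$ with $\tn{x_i}<1$, and write $x_i=b_i+w_i+c_i$ as in the definition of $C$. Then $b_i=\pi x_i$, so
$$|b_i-a_i|\leq\sqrt{2\eta},\qquad\|w_i\|\leq\eta,\qquad1-|b_i|^2\leq2\eta.$$
For each $z\in D$ we get $1-\langle b_i,z\rangle^2\geq\kappa$, and hence $\mu_z(b_i)\leq2\eta/\kappa$, for all $i$ but at most one. Therefore
$$\Big\|\frac1N\sum_{i=1}^N(x_i-a_i)\Big\|\leq\sqrt{2\eta}+\eta+\frac{2\eta}\kappa+\frac1N.$$
By density this holds for all $x_i\in S_i$. For small $\eta$, the set $\frac1N\sum_iS_i$ thus has $\|\cdot\|$-diameter at most $3/N$. The new norm does not depend on $N$, so the proof is complete.
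\end{proof}

\section{Final remarks and open questions}\label{secfinal}

The above results give a chain of isomorphic properties:
$$X\supseteq c_0\ \Rightarrow\ X\text{ fails the CCP}\ \Rightarrow\ X\text{ has a branching set}\ \Rightarrow\ X\text{ fails the RNP}.$$
The first three characterize the existence of a norm which is, respectively, ASQ, almost square in mean and net-WASQ. No arrow can be reversed. For the first one consider $L_1$. For the second one, the spaces of Corollary~\ref{type} are strongly regular, so they have the CCP by the case $N=1$ of Corollary~\ref{tensor}. For the third one, Bourgain and Rosenthal \cite{br} constructed a space failing the RNP which contains no bounded $\delta$-tree for any $\delta>0$. A set with long chords contains such a tree, so their space has no branching set, and not even an equivalent LASQ norm.

Two problems are not settled here. For spaces containing $\ell_1$, Theorem~\ref{main} characterizes the net version of WASQ. We have obtained sequences only when the space contains $L_1$, or when some branching set spans a subspace without $\ell_1$.

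\begin{pro}
Does every Banach space containing a branching set have an equivalent WASQ norm? Is this at least true for spaces failing the CCP?
\end{pro}

A Schur space with a branching set would answer the first part in the negative. For LASQ norms we have a sufficient condition (a branching set) and a necessary one (a set with long chords). The latter is closely related to the failure of the approximate Krein--Milman property studied in \cite{kr}. By the results above, the two conditions agree for Lipschitz-free spaces, for Bochner spaces over $[0,1]$ and for ultrapowers.

\begin{pro}
Does every Banach space containing a set with long chords have an equivalent LASQ norm?
\end{pro}

\end{document}
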